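\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{q}[te]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unknot}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}

\title{Surgeries on algebraic knots, rational balls, and plumbing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which integral surgeries on algebraic knots, with coefficient above the cabling slope, bound rational homology balls. In this range, this extends the classification of Aceto, Golla, Larson, and Lecuona from torus knots to any number of Puiseux pairs, and it answers a question of Lokteva. We also treat all positive rational surgeries on positive torus knots outside an interval whose length depends only on the denominator. The main tool is a decomposition theorem for lattice embeddings of arbitrary trees.
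\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Casson's problem~\cite[Problem~4.5]{Kirby} of deciding when a rational homology $3$--sphere bounds a smooth rational homology $4$--ball has been solved only for particular families. Lisca solved it for lens spaces and their connected sums~\cite{Lisca1,Lisca2}, by analysing the lattice embeddings that come from Donaldson's theorem. Aceto, Golla, Larson, and Lecuona~\cite[Theorem~1.1]{AGLL}, building on~\cite{AG}, solved it for positive integral surgeries on positive torus knots.

These knots are the links of irreducible plane curve singularities with one Puiseux pair. With $g\ge1$ pairs one obtains the \emph{algebraic knots} $K=K_g$. Here $K_0=\unknot$ is the unknot, $K_i$ is the $(p_i,q_i)$--cable of $K_{i-1}$ (with winding number $p_i$), the integers $p_i,q_i\ge2$ are coprime, and $q_{i+1}/p_{i+1}>p_iq_i$. We take $p_1<q_1$ unless we say otherwise, and we call $p_gq_g$ the \emph{cabling slope} of $K$.

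Lokteva~\cite[Theorem~1]{Lok1} took the first step beyond torus knots. She classified the surgeries $S^3_n(K)$ that bound when $g=2$, $q_1\equiv1\pmod{p_1}$, $q_2\equiv\pm1\pmod{p_2}$, and $n\ge p_2q_2+2$. Our main result covers every algebraic knot and every integer above its cabling slope. The sets $\Ac$ and $\Bc$ are defined after the statement.

\begin{te}\label{main}
Let $K$ be an algebraic knot and $n>p_gq_g$ an integer. Then $S^3_n(K)$ bounds a rational homology ball if and only if, after possibly exchanging $p_1$ and $q_1$, the tuple $(p_1,q_1;\dots;p_g,q_g;n)$ lies in $\Ac\cup\Bc$.
\end{te}

Write $P_i=p_1\cdots p_i$ and $P_0=1$, and let $F_k$ be the Fibonacci numbers, with $F_1=F_2=1$. The set $\Ac$ consists of the tuples with
\[
q_i=x^2P_{i-1}^2p_i-1\quad(1\le i\le g),\qquad n=x^2P_g^2,
\]
where $x=1$ or $x=2$. The set $\Bc$ consists of the tuples such that, for some $1\le j\le g$,
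\[
p_j=y,\qquad
q_i=\begin{cases}
(x^2P_{i-1}^2p_i-1)/y^2 & \text{if } i<j,\\
(x^2P_{i-1}^2-1)/y & \text{if } i=j,\\
x^2P_{i-1}^2p_i/y^2-1 & \text{if } i>j,
\end{cases}
\qquad n=\frac{x^2P_g^2}{y^2},
\]
where $(x,y)$ is one of the following pairs:
\begin{enumerate}
\item $(y\pm1,y)$, with $y\ge3$ odd;
\item $(F_{2k\pm1},F_{2k})$, with $k\ge2$.
\end{enumerate}

For $g=1$ these are the triples with $n>pq$ in~\cite[Theorem~1.1]{AGLL}; we use the case $n=pq+1$ of that theorem in our proof. The tuples in $\Ac$, and those in $\Bc$ with $j=1$, arise from these triples by iterating the cabling construction of~\cite[Theorem~1.3]{AGLL}. Those with $j\ge2$ do not; an example is $196$--surgery on the $(3,65)$--cable of $T_{3,7}$. Lokteva asked whether, for $g=2$ and $n\ge p_2q_2+2$, every surgery that bounds comes from a surgery on the companion by that construction (see the discussion of~\cite[Conjecture~2]{Lok1}). Theorem~\ref{main} shows that this is so, for every $g$.

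The theorem follows from a statement about rational slopes and the rational homology cobordism group $\Theta^3_\Q$. For fractions in lowest terms put $\Delta(\frac ab,\frac cd)=|ad-bc|$. Let $J$ be a knot and $r>0$. A \emph{cabling move} replaces $(J,r)$ with $(J_{p,q},p^2r)$, where $p\ge2$ and either
\[
\text{(I)}\quad \Delta(r,q/p)=1\qquad\text{or}\qquad\text{(II)}\quad\Delta(p^2r,pq)=1.
\]
Neither move changes the class of the surgery in $\Theta^3_\Q$. Expand $r=[t_0,t_1,\dots,t_\ell]^-$ as a negative continued fraction with $t_1,\dots,t_\ell\ge2$, and set $I(r)=\sum_{j\ge1}(t_j-3)$. In particular, $I(r)=0$ if $r$ is an integer.

\begin{te}\label{moves}
Let $K$ be an algebraic knot and $r>p_gq_g$ a rational number. Suppose that $r$ is an integer, or that $\lceil q_1/p_1\rceil+I(r)\ge3$. If $S^3_r(K)$ has finite order in $\Theta^3_\Q$ then, after possibly exchanging $p_1$ and $q_1$, the pair $(K,r)$ is obtained from $(\unknot,r/P_g^2)$ by cabling moves with parameters $(p_1,q_1),\dots,(p_g,q_g)$.
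\end{te}

The order of a lens space is known~\cite{Lisca2}, so this determines the order of each of these surgeries. It also gives access to two further integral slopes.

\begin{co}\label{twomore}
Let $K$ be an algebraic knot with $g\ge2$ and $q_1>5p_1$. Let either $n=p_gq_g-1$ and $L=S^3$, or $n=p_gq_g$ and $L=S^3_{p_g/q_g}(\unknot)$. Then $S^3_n(K)$ bounds a rational homology ball if and only if $(K_{g-1},n/p_g^2)$ is obtained by cabling moves from a pair $(\unknot,r_0)$ such that $S^3_{r_0}(\unknot)\#L$ bounds one.
\end{co}

Further below the cabling slope, the companion can be arbitrary.

\begin{prop}\label{below}
Let $J$ be any knot, let $2\le p<q$ be coprime, and let $n=pq-s$ be a positive integer with $s\ge2$ and $s\ge\min\{p,\lfloor q/p\rfloor-1\}$. Then $S^3_n(J_{p,q})$ bounds a rational homology ball if and only if $q=mp+1$ and $n=mp^2$ for an integer $m$ such that $S^3_m(J)$ bounds one.
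\end{prop}

The problem of extending~\cite[Theorem~1.1]{AGLL} to rational slopes is raised in~\cite{Lok2}, where many examples are constructed. For each denominator, we solve it outside an interval whose length does not depend on the knot.

\begin{te}\label{rational}
Let $2\le p<q$ be coprime, and let $r=a/b>0$ be a fraction in lowest terms outside the interval $[pq-2b-4,\,pq+b]$. Then $S^3_r(T_{p,q})$ bounds a rational homology ball if and only if $(T_{p,q},r)$ is obtained by a move of type~\textup{(I)} from a pair $(\unknot,r_0)$ such that $S^3_{r_0}(\unknot)$ bounds one.
\end{te}

All these results rest on one theorem about trees. A weighted tree $\Gamma$ carries the form with $v\cdot v$ equal to the weight of $v$, $v\cdot v'=-1$ for adjacent vertices, and $v\cdot v'=0$ otherwise. We call $\Gamma$ \emph{degenerate} if this form has determinant zero, and \emph{realised} if it is the Gram matrix of vectors, possibly dependent, in a standard lattice $\Z^N$. We say that \emph{a multiple of $\Gamma$ embeds} if, for some $m\ge1$, the sum of $m$ copies of its lattice embeds in $\Z^{m|\Gamma|}$. Following Lisca, let $I(\Gamma)=\sum_v(v\cdot v-3)$. Finally, call a weighted tree \emph{thin} if it is a path or has at least two vertices of weight $1$.

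\begin{te}\label{cutting}
Let $\Gamma$ be a positive definite weighted tree, a multiple of which embeds. Then $\Gamma$ is a union of edge-disjoint subtrees $T_0,\dots,T_\delta$, with positive integer weights that add up to those of $\Gamma$, such that:
\begin{enumerate}
\item every $T_j$ is realised, and $T_1,\dots,T_\delta$ are degenerate;
\item at least $-I(\Gamma)-2$ of the trees $T_1,\dots,T_\delta$ are thin.
\end{enumerate}
\end{te}

The idea of reading $I(\Gamma)$ off the basis vectors of $\Z^N$ comes from~\cite{Lisca1,AGLL}, where the basis vectors that occur once or twice are studied case by case. We instead sort all basis vectors into classes and count within each class. The count is in the spirit of the lower bound for the number of non-zero entries of an orthogonal matrix in~\cite{BBS}, and it does not depend on the shape of the tree.

A \emph{leg} is a path with weights $w_1,\dots,w_l\ge2$ that is attached to the rest of the tree only at its first vertex. Its \emph{value} is $1/[w_1,\dots,w_l]^-\in(0,1)$. Two legs are \emph{complementary} if their values add up to $1$.

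\begin{co}\label{star}
Let $\Gamma$ be as in Theorem~\ref{cutting}, with all weights at least $2$. If $\Gamma$ is a path, then $I(\Gamma)\ge-3$. If $\Gamma$ is a three-legged star with $I(\Gamma)\le-3$, then two of its legs are complementary.
\end{co}

For $m=1$ the first statement is due to Lisca~\cite{Lisca1}. Stars with $I<-1$ and central weight at least $3$ were analysed by Lecuona~\cite{Lec1}, and certain stars with central weight $2$ in~\cite{AG,AGLL}.

\subsection{Comments and open questions}

For $g\ge2$ we do not obtain a classification for every $n>0$. The slopes that can remain undecided are those with $p_gq_g-p_g<n\le p_gq_g$, and those that Proposition~\ref{below} sends to the cabling slope of $K_{g-1}$. In this range the embedding obstruction for the negative definite plumbing is not sufficient. Indeed, $S^3_{169/25}(T_{2,3})$, which is $169$--surgery on the $(5,34)$--cable of $T_{2,3}$, passes it but does not bound~\cite{Lok2}.

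Some hypothesis on $r$ is needed in Theorem~\ref{moves}. The manifold $S^3_{64/7}(T_{2,3})=-S^3_{64}(T_{3,22})$ bounds~\cite{Lok2}, although $(T_{2,3},64/7)$ is not the result of a move.

\begin{q}
Which surgeries with $g\ge2$, $q_1<5p_1$, and $n\in\{p_gq_g-1,p_gq_g\}$ bound rational homology balls without being of the form in Corollary~\ref{twomore}?
\end{q}

\subsection*{Outline of the paper}
Section~\ref{s:moves} deals with the cabling moves. In Section~\ref{s:trees} we describe the plumbing trees, state the key obstruction (Proposition~\ref{key}), and deduce Theorems~\ref{main} and~\ref{moves} and Corollary~\ref{twomore}. In Section~\ref{s:stars} we deduce Proposition~\ref{below} and Theorem~\ref{rational} from Corollary~\ref{star}. Section~\ref{s:proof} contains the lattice analysis: it proves Theorem~\ref{cutting}, Corollary~\ref{star}, and Proposition~\ref{key}.

\section{Cabling moves}\label{s:moves}

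We use three facts from~\cite[Lemmas~3.3 and~7.2, Corollary~7.3]{Gordon}. Let $N(J)$ be a tubular neighbourhood of a knot $J$.
\begin{itemize}
\item Surgery with slope $r$ on a knot of winding number $w\ne0$ in $N(J)$ gives a rational homology solid torus whose rational longitude has slope $r/w^2$.
\item If the knot is $J_{p,q}$ and $r\neq pq$, this manifold is Seifert fibered over a disc, with at most two singular fibers, and the fibers on its boundary have slope $q/p$.
\item $S^3_r(J_{p,q})=S^3_{r/p^2}(J)$ if $\Delta(r,pq)=1$, and $S^3_{pq}(J_{p,q})=S^3_{q/p}(J)\#S^3_{p/q}(\unknot)$.
\end{itemize}

For moves of type (I) the next statement is~\cite[Theorem~1.3]{AGLL} when $r$ is an integer. In general it is a version of the cobordism that removes complementary legs~\cite{Aceto,Lec2}.

\begin{prop}\label{cobordism}
If $(J_{p,q},p^2r)$ is obtained from $(J,r)$ by a cabling move, then $S^3_r(J)$ and $S^3_{p^2r}(J_{p,q})$ are rational homology cobordant.
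\end{prop}

\begin{proof}
For type (II) the two manifolds are diffeomorphic. For type (I), let $M$ be the result of $p^2r$--surgery on $J_{p,q}\subset N(J)$. Its rational longitude $r$ is at distance $1$ from the fiber. Filling $M$ along $r$ therefore gives a union of two solid tori with $b_1>0$, that is, $S^1\times S^2$. So $M$ is the exterior of a knot $\gamma\subset S^1\times S^2$ with meridian $r$, and $\gamma$ has infinite order in homology because $b_1(M)=1$.

Attach $S^1\times B^3$ to $S^3_r(J)\times[0,1]$ by identifying $N(\gamma)$ with the surgery solid torus in $S^3_r(J)\times\{1\}$. The new boundary component is the union of $M$ and the exterior of $J$, which is $S^3_{p^2r}(J_{p,q})$. The inclusion $N(\gamma)\subset S^1\times B^3$ is a rational homology equivalence, so we have built a rational homology cobordism.
\end{proof}

The induction in Theorem~\ref{moves} requires control of $I$.

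\begin{lemma}\label{Ichange}
Consider a cabling move from $(J,r)$ to $(J_{p,q},p^2r)$ with $r>q/p$. The numerator of $r$ divides that of $p^2r$. Moreover:
\begin{enumerate}
\item in type \textup{(I)}, $r$ and $p^2r$ have the same denominator $b$, their numerators are inverse modulo $b$, and $I(r)=I(p^2r)$;
\item in type \textup{(II)}, $I(r)=I(p^2r)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type (I), $r=a/b$ with $pa-qb=1$. Thus $p^2a/b$ is in lowest terms and $p^2a\cdot a\equiv1\pmod b$. It follows that the two strings $(t_1,\dots,t_\ell)$ are reverses of one another.

In type (II), $p^2r=pq+1/b$ for some $b\ge1$, so $I(p^2r)=1-b$ and both numerators equal $bpq+1$. With $\bar q=p\lceil q/p\rceil-q$, the string $(t_1,\dots,t_\ell)$ of $r$ expands $bp^2/(bp\bar q-1)$. By~\cite[Proposition~3.11]{KSB} it is obtained from $(4)$ if $b=1$, and from the string $(3,2,\dots,2,3)$ of length $b$ otherwise, by repeatedly appending a $2$ at one end and adding $1$ to the other end. Hence $I(r)=2-b$.
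\end{proof}

We will also use the fact that $\sum(w-3)$, taken over all weights of two complementary legs, equals $-2$~\cite[Lemma~2.6]{Lisca1}.

\section{From algebraic knots to trees}\label{s:trees}

Fix an algebraic knot $K$ and a rational number $r>p_gq_g$. Set $\rho_i=q_i/p_i$ and $\tau_i=p_iq_i$ for $1\le i\le g$, and also $\tau_0=0$ and $\rho_{g+1}=r$. Let
\[
c_i=\lceil\rho_{i+1}\rceil-\tau_i\qquad(0\le i\le g).
\]
Then $c_0\ge2$, and $c_i\ge1$ for all $i$.

For $i=1,\dots,g+1$ in turn, start with the slopes $\tau_{i-1}$ and $\infty=\frac10$. Keep inserting the mediant of the two consecutive slopes that enclose $\rho_i$, until $\rho_i$ has been inserted. Let $C_i$ be the path whose vertices are the finite slopes so obtained, in increasing order; it runs from $\tau_{i-1}$ to $\lceil\rho_i\rceil$. Discard $\tau_0$, and identify $\rho_i\in C_i$ with $\tau_i\in C_{i+1}$. A vertex has weight $1$ when it is inserted, and its insertion adds $1$ to the weight of each vertex next to it. This defines a weighted tree $\widehat\Gamma$.

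Let $\Gamma(K,r)$ be obtained from $\widehat\Gamma$ by deleting the vertices $u\ge r$ of $C_{g+1}$. For example, for $(T_{2,3},9)$ we have $C_1=(1,\frac32,2)$ and $C_2=(6,7,8,9)$, and $\Gamma(K,r)$ is the star with central weight $2$ and legs $(3)$, $(2)$, $(2,2)$.

The tree $\widehat\Gamma$ is the dual graph of a sequence of blow-ups of $B^4$, with the signs of the self-intersections changed. The vertices inserted in $C_i$ are toric blow-ups over a general point of the curve $\rho_{i-1}$ (over the origin if $i=1$), and $C_1,\dots,C_g$ give the embedded resolution of a branch with link $K$. We recall the standard description of the boundary $S^3$ of this plumbing~\cite{EN}:
\begin{itemize}
\item the circle fiber over $\rho_i$ is $K_i$, for $i\le g$;
\item the tori corresponding to the edges of $C_i$ bound nested neighbourhoods of $K_{i-1}$, which shrink as the slopes increase;
\item on these tori, the fiber over the vertex $u\in C_i$ has slope $u$.
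\end{itemize}

\begin{prop}\label{plumbing}
The tree $\Gamma(K,r)$ is positive definite, its weights are at least $2$, and the corresponding negative definite plumbing has boundary $S^3_r(K)$. Moreover,
\begin{equation}\label{e:I}
I(\Gamma(K,r))=1-(c_0+\dots+c_g)-I(r).
\end{equation}
\end{prop}

\begin{proof}
Definiteness is inherited from $\widehat\Gamma$. Each insertion takes place next to the previous one, so only the last vertex $r$ has weight $1$ in $\widehat\Gamma$. Deleting the vertices $u\ge r$ replaces a neighbourhood of $K$ with a solid torus whose meridian is the fiber over $r$. This is $r$--surgery.

The first insertion contributes $-2$ to $I(\widehat\Gamma)$. Every other insertion of an integer is next to one vertex and contributes $-1$. Every insertion of a non-integer is next to two vertices and contributes $0$. There are $\sum c_i$ insertions of integers, so $I(\widehat\Gamma)=-1-\sum c_i$. The deleted vertices are $r=[t_0,\dots,t_\ell]^-$, of weight $1$, and its convergents $[t_0,\dots,t_{j-1}]^-$, of weight $t_j$, for $1\le j\le\ell$. This gives~\eqref{e:I}.
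\end{proof}

Donaldson's theorem~\cite{Donaldson} enters in the following form.

\begin{lemma}\label{donaldson}
Let $L$ be $S^3$ or a lens space, with $|H_1(L)|$ coprime to the numerator of $r$. If $S^3_r(K)\#L$ has finite order in $\Theta^3_\Q$, then a multiple of $\Gamma(K,r)$ embeds. So does a multiple of the path describing the negative definite plumbing bounded by $L$.
\end{lemma}

\begin{proof}
Cap off the boundary sum of $m$ copies of both plumbings with a rational homology ball. Donaldson's theorem gives a finite-index embedding $\Lambda_1\oplus\Lambda_2\subset\Z^N$, where $\Lambda_1$ and $\Lambda_2$ are the $m$--fold sums of the two lattices. Their saturations are orthogonal complements of each other, so they have the same determinant. It divides the coprime integers $\det\Lambda_1$ and $\det\Lambda_2$. The saturations are thus unimodular, hence orthogonal summands of $\Z^N$, hence standard.
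\end{proof}

The following obstruction is proved in Section~\ref{s:proof}.

\begin{prop}\label{key}
Suppose that $\Delta(r,p_gq_g)\ge2$, and that $r$ is an integer or $c_0+I(r)\ge3$. If a multiple of $\Gamma(K,r)$ embeds, then either $\Delta(r/p_g^2,\,q_g/p_g)=1$, or $g=1$ and $\Delta(r/q_1^2,\,p_1/q_1)=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{moves}]
We argue by induction on $g$, under the more general assumption that $S^3_r(K)\#L$ has finite order for some $L$ as in Lemma~\ref{donaldson}. If $\Delta(r,p_gq_g)=1$, then $(K,r)$ comes from $(K_{g-1},r')$, where $r'=r/p_g^2$, by a move of type (II). Otherwise Lemma~\ref{donaldson} and Proposition~\ref{key} give a move of type (I), possibly after exchanging $p_1$ and $q_1$ when $g=1$. This settles the case $g=1$.

If $g\ge2$, then $r'>\rho_g>\tau_{g-1}$, and $S^3_{r'}(K_{g-1})\#L$ has finite order by Proposition~\ref{cobordism}. By Lemma~\ref{Ichange} the numerator of $r'$ is coprime to $|H_1(L)|$, and $I(r')\ge I(r)$. If $r$ is an integer and $r'$ is not, the move has type (II), so $c_0+I(r')=c_0+1\ge3$. In every case the inductive hypothesis applies to $(K_{g-1},r')$.
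\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first list the lens spaces involved. For a positive integer $r_0$, the manifold $S^3_{r_0}(\unknot)$ bounds a rational homology ball exactly when $r_0\in\{1,4\}$~\cite{Lisca1}. Now let
\begin{equation}\label{e:form}
r_0=\frac{1+yt}{y^2},\qquad y\ge2,\quad t\ge1,\quad\gcd(y,t)=1.
\end{equation}
Then $S^3_{r_0}(\unknot)=S^3_{yt+1}(T_{y,t})$. If $t=1$, this bounds exactly when $y=3$. If $t\ge2$, by~\cite[Theorem~1.1]{AGLL} it bounds exactly when $y$ and $t$ are consecutive odd numbers or $\{y,t\}=\{F_{2k},F_{2k+2}\}$. We have $y(y\pm2)+1=(y\pm1)^2$ and $F_{2k}F_{2k\pm2}+1=F_{2k\pm1}^2$. So the slopes~\eqref{e:form} for which $S^3_{r_0}(\unknot)$ bounds are the numbers $x^2/y^2$, with $(x,y)$ as in the definition of $\Bc$.

A tuple in $\Ac$ describes moves of type (I) starting from $(\unknot,x^2)$. A tuple in $\Bc$ describes moves starting from $(\unknot,x^2/y^2)$, of which the $j$th has type (II) and the others have type (I). The surgeries bound by Proposition~\ref{cobordism}.

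Conversely, suppose that $S^3_n(K)$ bounds. Theorem~\ref{moves} gives moves through the pairs $(K_i,r_i)$, with $r_i=P_i^2r_0$ and $r_g=n$, and $S^3_{r_0}(\unknot)$ bounds. By descending induction $r_i>p_iq_i$, that is, $r_{i-1}>q_i/p_i$. So if the $i$th move has type (I) and $r_{i-1}=a/b$, then
\begin{equation}\label{e:q}
q_i=(p_ia-1)/b.
\end{equation}
If all moves have type (I), every $r_i$ is an integer by Lemma~\ref{Ichange}. Then $r_0\in\{1,4\}$ and the tuple is in $\Ac$.

Otherwise, let the $j$th move be the last one of type (II), and put $y=p_j$. Then $r_j$ is an integer, so $r_j=yq_j+1$ and $r_{j-1}$ has the form~\eqref{e:form}. Suppose that $r_i$ has this form for some $1\le i<j$. Its numerator is not $1$ modulo $y^2$, so the $i$th move has type (I). By Lemma~\ref{Ichange}, $r_{i-1}$ has denominator $y^2$ and numerator congruent to $1-yt$ modulo $y^2$, so it has the form~\eqref{e:form} too. Hence the first $j-1$ moves have type (I), and $r_0=x^2/y^2$ with $(x,y)$ in our list. Equation~\eqref{e:q} and $r_j=yq_j+1$ now show that the tuple is in $\Bc$.
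\end{proof}

\begin{proof}[Proof of Corollary~\ref{twomore}]
Write $(p,q)=(p_g,q_g)$ and $r=n/p^2$. Then $r>\tau_{g-1}$ and $S^3_n(K)=S^3_r(K_{g-1})\#L$, so the condition is sufficient by Proposition~\ref{cobordism}.

Suppose that $S^3_n(K)$ bounds. Since $c_0\ge6$, the proof of Theorem~\ref{moves} applies once we know that $I(r)\ge-3$. Let $\bar q=p\lceil q/p\rceil-q$. If $n=pq-1$, the string of $r$ expands $p^2/(p\bar q+1)$. It is complementary to the expansion of $p^2/(p(p-\bar q)-1)$, which has $I=1$ by the proof of Lemma~\ref{Ichange}. So $I(r)=-3$. If $n=pq$, the string of $r$ expands $p/\bar q$, and it describes the negative definite plumbing bounded by $L$. Then $I(r)\ge-3$ by Lemma~\ref{donaldson} and Corollary~\ref{star}.
\end{proof}

\section{Smaller slopes and rational slopes}\label{s:stars}

We need one more known fact about stars.

\begin{lemma}[{\cite[Lemma~3.3]{LL}}, see also~\cite{IM}]\label{twolegs}
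If a three-legged star with central weight $2$ is realised, then the values of some two of its legs add up to at most $1$.
\end{lemma}

Let $2\le p<q$ be coprime, $k=\lfloor q/p\rfloor$, and $r=pq-s>0$ with $s>1$ rational. Let $0<q^*<p$ and $0<p^*<q$ be the inverses of $q$ modulo $p$ and of $p$ modulo $q$. By~\cite[Lemma~4.4]{OwensStrle}, $S^3_r(T_{p,q})$ bounds the positive definite plumbing on the star $\Sigma$ with central weight $2$ and legs of values
\[
q^*/p,\qquad p^*/q,\qquad 1-1/s.
\]
The second leg ends in a vertex of weight $k+1$. Its solid torus is the exterior of the companion unknot, whose meridian is the fiber over that last vertex. Tying a knot $J$ into the corresponding component of the Kirby diagram replaces this solid torus with the exterior of $J$. So, for every $J$, the manifold $S^3_r(J_{p,q})$ bounds a $4$--manifold with the intersection form of $\Sigma$.

Read backwards and without the vertex of weight $k+1$, the first two legs are complementary. The third is complementary to the expansion of $s$. Hence
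\begin{equation}\label{e:Isigma}
I(\Sigma)=k-4-\lceil s\rceil-I(s).
\end{equation}
The first assertion of the next lemma is the bound of Owens and Strle~\cite{OwensStrle} when $J=\unknot$.

\begin{lemma}\label{sbound}
Suppose that $S^3_r(J_{p,q})$ bounds a rational homology ball. Then $s\le p$, with equality only if $q^*=1$. If moreover $I(\Sigma)\le-3$, then $s=p/q^*$ or $s=q/p^*$.
\end{lemma}

\begin{proof}
By Donaldson's theorem $\Sigma$ embeds in $\Z^{|\Sigma|}$. The first two values add up to $1+1/(pq)$, so Lemma~\ref{twolegs} gives $s\le p/q^*$ or $s\le q/p^*$. Also $q/p^*<p$, because $pp^*>q$. If $I(\Sigma)\le-3$, Corollary~\ref{star} shows that the third leg is complementary to one of the other two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{below}]
Suppose that the surgery bounds. If $s\ge p$, Lemma~\ref{sbound} gives $s=p$ and $q^*=1$. If $s\ge k-1$, then $I(\Sigma)\le-3$ by~\eqref{e:Isigma}, and we reach the same conclusion because $s$ is an integer and $p^*\ne1$. So $q=mp+1$ and $n=mp^2$. For such parameters $S^3_n(J_{p,q})$ and $S^3_m(J)$ are rational homology cobordant by Proposition~\ref{cobordism}, which proves both implications.
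\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
By Proposition~\ref{cobordism} it is enough to show that, if the surgery bounds, then $(T_{p,q},r)$ comes from the unknot by a move of type (I). A slope with denominator $b$ has a string of length at most $b-1$, so it has $I\ge1-b$.

If $r>pq+b$, then $\Gamma(T_{p,q},r)$ is a three-legged star, and~\eqref{e:I} gives $I\le1-2-(b+1)+(b-1)=-3$. By Corollary~\ref{star} it has two complementary legs. They form a cut at the central vertex (Definition~\ref{d:cut}), and Lemma~\ref{types} gives $\Delta(r/p^2,q/p)=1$ or $\Delta(r/q^2,p/q)=1$.

Now let $s=pq-r>2b+4$. By Lemma~\ref{sbound}, $s\le p$, and in particular $r>1$. We bound $k$ using correction terms, as is done for $b=1$ in~\cite{AG}. Let $\gamma=(p-1)(q-1)/2$. For $0\le i<a$ we have~\cite{NiWu}
\[
d(S^3_r(T_{p,q}),i)=d(S^3_r(\unknot),i)-2\max\{V_{\lfloor i/b\rfloor},V_{\lceil(a-i)/b\rceil}\},
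\]
where the sequence $V_j\ge0$ is non-increasing and vanishes for $j\ge\gamma$. The correction terms of a lens space of order $b$ are at most $(b-1)/4$. So the recursion of~\cite[Proposition~4.8]{OSz} gives
\[
d(S^3_r(\unknot),i)\ge\frac{(a+b-1-2i)^2}{4ab}-\frac b4 .
\]
Since the surgery bounds, $a$ is a square, and $d(S^3_r(T_{p,q}),i)$ vanishes on a residue class modulo $\sqrt a$. Pick an integer $i$ in this class with
\[
b\sqrt a<a+b-1-2i\le(b+2)\sqrt a .
\]
Then $i<a/2$. If $i\ge0$, the formulas above force $V_{\lfloor i/b\rfloor}>0$. So $i<b\gamma$ in any case, and $a+b-2b\gamma<(b+2)\sqrt a$. Dividing by $b$, we find
\[
q\le p+q-s=r+1-2\gamma<(b+2)\sqrt{pq/b}.
\]
Thus $q/p<(b+2)^2/b\le b+8$, and $k\le b+7$.

Now~\eqref{e:Isigma} gives $I(\Sigma)\le(b+7)-4-(2b+5)+(b-1)=-3$, so $s=p/q^*$ or $s=q/p^*$. In the first case write $qq^*-1=pa'$. Then $r/p^2=a'/q^*$, which is at distance $1$ from $q/p$. The second case is symmetric.
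\end{proof}

\section{The proof of Proposition~\ref{key}}\label{s:proof}

The proof compares two counts. Theorem~\ref{cutting} and~\eqref{e:I} show that $\Gamma(K,r)$ is cut in about $c_1+\dots+c_g$ places. On the other hand, a tree can only be cut where an arithmetic condition holds. We will see that there are too few such places unless the conclusion of Proposition~\ref{key} holds.

\subsection{Classes of basis vectors}

Let $\Gamma$ be a positive definite weighted tree, and fix an embedding of $m$ copies of $\Gamma$ in $\Z^N$, where $N=m|\Gamma|$. We identify the vertices with their images, which form a basis of $\Q^N$. A standard basis vector $e$ \emph{hits} a vertex $v$ if $e\cdot v\ne0$. Let $V(e)$ be the set of vertices that $e$ hits.

Call two basis vectors $e$ and $f$ \emph{related} if $|V(e)\cap V(f)|\ge2$. A \emph{class} is an equivalence class of the equivalence relation that this generates. For a class $R$, let $v_R$ be the projection of a vertex $v$ to $\Z^R$, and put
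\[
V(R)=\bigcup_{e\in R}V(e),\qquad w(R)=\sum_{v\in V(R)}v_R\cdot v_R.
\]
The basis vectors that hit both of two distinct vertices $v,v'$ all lie in one class. So $v_R\cdot v'_R$ vanishes for every $R$ if $v$ and $v'$ are not adjacent. If they are adjacent, it equals $-1$ for one class and vanishes for the others.

It follows that the Gram matrix of the vectors $v_R$, for $v\in V(R)$, is the form of a weighted forest. We call its components the \emph{pieces} of $R$. Each piece is a realised subtree of one copy of $\Gamma$. Each edge lies in exactly one piece, and the weights of a vertex in the various pieces add up to its weight in $\Gamma$. The form of a piece is positive semi-definite. By the Perron--Frobenius theorem, a degenerate piece has corank $1$ and a null vector with positive entries.

\begin{lemma}\label{count}
Each copy of $\Gamma$ contains exactly one non-degenerate piece. If a class $R$ has $\delta(R)$ degenerate pieces, then
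\[
w(R)\ge3|R|+\delta(R)-2.
\]
\end{lemma}

\begin{proof}
The vectors $v_R$ span $\Q^R$, and distinct pieces of $R$ are orthogonal. So $|R|$ is the sum of the ranks of the pieces of $R$, and $|V(R)|=|R|+\delta(R)$. In particular, the ranks of all pieces add up to $N$.

If a copy of $\Gamma$ has $z$ non-degenerate pieces, counting edges shows that the ranks of its pieces add up to $|\Gamma|-1+z$. This sum is at least $|\Gamma|$, because the forms of the pieces add up to a definite form. So $z\ge1$ for every copy, and therefore $z=1$ for every copy.

Starting from any of its elements, we can list $R$ as $e_1,\dots,e_t$ so that each $e_i$ with $i\ge2$ is related to an earlier one. Let $d_i=|V(e_i)|$. For $i\ge2$, at least two vertices of $V(e_i)$ have been hit before. Hence
\begin{equation}\label{e:count}
w(R)\ge\sum_i d_i\ge|V(R)|+2(t-1)=3t+\delta(R)-2,
\end{equation}
as required.
\end{proof}

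\begin{lemma}\label{equality}
If a class $R$ has a single piece $T$, this piece is degenerate, and $w(R)=3|R|-1$, then $T$ is thin.
\end{lemma}

\begin{proof}
Suppose that all vertices of $T$ other than some vertex $u$ have weight at least $2$. We must show that $T$ is a path. List $R$ as above, with $e_1$ hitting $u$.

Equality holds throughout~\eqref{e:count}. So the weight of a vertex in $T$ is the number of $e_i$ that hit it. Also, for $i\ge2$, exactly two vertices of $V(e_i)$ have been hit before. They form a pair $\pi_i$, and we call the other vertices of $V(e_i)$ \emph{new}. The pair $\pi_i$ lies in $V(e_l)$ for some $l<i$. For the least such $l$, we call $e_i$ a \emph{child} of $e_l$. If $e_i$ has $k_i$ children, then
\begin{equation}\label{e:children}
\sum_ik_i=t-1=\sum_i(d_i-2).
\end{equation}

Let $\pi\subset V(e_i)$ be a pair of non-adjacent vertices, different from $\pi_i$ if $i\ge2$. Then $e_i$ is the first vector to hit both. By orthogonality a later $e_j$ also hits both, so $\pi_j=\pi$ and $e_j$ is a child of $e_i$. Thus \emph{each such pair gives its own child of $e_i$}. Since $T$ is a tree, $V(e_i)$ contains at least $\binom{d_i-1}2$ non-adjacent pairs.

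We claim that $k_i\ge d_i-2$ for all $i$. For $i=1$ we have $k_1\ge\binom{d_1-1}2\ge d_1-2$. For $i\ge2$ and $d_i\ge4$ we have $k_i\ge\binom{d_i-1}2-1\ge d_i-2$. For $i\ge2$ and $d_i=3$, the new vertex is not $u$, so it is hit again, and the next vector to hit it is a child of $e_i$. The case $d_i=2$ is trivial. By~\eqref{e:children}, $k_i=d_i-2$ for all $i$.

In particular $\binom{d_1-1}2\le d_1-2$, so $d_1\in\{2,3\}$. If $d_1=2$, then $t=1$ and $T$ is an edge. If $d_1=3$, then $e_2$ is the only child of $e_1$, and $V(e_1)$ is a path with ends $\pi_2$.

Suppose inductively that each $e_l$ with $l<i$ has $e_{l+1}$ as its only child, and that $V(e_1)\cup\dots\cup V(e_{i-1})$ is a path in $T$ with at least three vertices and with ends $\pi_i$. As $T$ has no cycles, $V(e_i)$ spans at most $d_i-2$ edges. So it contains at least $\binom{d_i-1}2$ non-adjacent pairs besides $\pi_i$, and again $d_i\le3$. If $d_i=2$, then $e_i$ has no child, so $i=t$ and $T$ is a path. If $d_i=3$, then $e_{i+1}$ is the only child of $e_i$. The new vertex is then adjacent to exactly one end of the path, and it forms $\pi_{i+1}$ with the other end. This continues the induction.
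\end{proof}

\begin{proof}[Proof of Theorem~\ref{cutting}]
We have $mI(\Gamma)=\sum_R(w(R)-3|R|)$. By Lemma~\ref{count}, at most $m$ classes have a non-degenerate piece, and each of them contributes at least $-2$. Any other class contributes at least $0$, unless it is as in Lemma~\ref{equality}, in which case it contributes $-1$. So there are at least $m(-I(\Gamma)-2)$ thin degenerate pieces, and some copy of $\Gamma$ contains at least $-I(\Gamma)-2$ of them. Take the pieces of that copy, with $T_0$ the non-degenerate one.
\end{proof}

\subsection{Cuts}

\begin{de}\label{d:cut}
A \emph{cut} of $\Gamma$ is a pair $(u,A)$, where $u$ is a vertex and $A$ is a non-empty union of components of $\Gamma\setminus\{u\}$, such that the tree $A\cup\{u\}$ becomes degenerate when $u$ is given a suitable integer weight. The cut is \emph{total} if $u$ is not a leaf and $A=\Gamma\setminus\{u\}$.
\end{de}

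If $A$ is a union of legs attached to $u$, the condition says that their values add up to an integer. In particular, $A$ is never a single leg.

Take a decomposition as in Theorem~\ref{cutting} and a vertex $o\in T_0$. For $j\ge1$, let $u_j$ be the vertex of $T_j$ nearest to $o$. Let $A_j$ be the set of vertices whose path to $o$ uses an edge of $T_j$.

\begin{lemma}\label{nested}
Each $(u_j,A_j)$ is a cut. For $j\ne l$, either $A_j$ and $A_l$ are disjoint or one strictly contains the other. If $A_j$ is minimal, then $T_j=A_j\cup\{u_j\}$, with the weights of $\Gamma$ on $A_j$. If $(u_j,A_j)$ is total, then $A_j$ strictly contains every other $A_l$.
\end{lemma}

\begin{proof}
The set $A_j$ is a union of components of $\Gamma\setminus\{u_j\}$, and all edges from $u_j$ to $A_j$ belong to $T_j$. So any other piece $T_l$ that meets $A_j$ lies in $A_j$. Such a piece misses $o$, hence is degenerate, and it satisfies $A_l\subsetneq A_j$. This proves the statement on minimal sets.

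Moving away from $o$, rescale the positive null vectors of $T_j$ and of the pieces in $A_j$ so that they agree at common vertices. Together they form a null vector of $A_j\cup\{u_j\}$, where $u_j$ has its weight in $T_j$. So $(u_j,A_j)$ is a cut.

If a vertex lies in $A_j\cap A_l$, its path to $o$ uses edges of both pieces, say those of $T_l$ first. Then $T_l$ meets $A_j$, and $A_l\subsetneq A_j$. Finally, if $(u_j,A_j)$ is total, then $A_j=\Gamma\setminus\{o\}$ contains every $A_l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{star}]
In a path every cut is total. So $-I(\Gamma)-2\le\delta\le1$.

Let $\Gamma$ be a three-legged star with $I(\Gamma)\le-3$. Some degenerate piece is thin. Choose $j$ with $A_j$ minimal. If its cut were total, $T_j$ would be the only degenerate piece, and it would not be thin. So the cut is not total. If $u_j$ is the central vertex, it follows that $A_j$ consists of two legs, and they are complementary.

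Otherwise $T_j$ is $\Gamma$ with one leg truncated at $u_j$ and with a new weight at $u_j$. As long as the end vertex of this leg has weight $1$, blow it down; the tree remains realised and degenerate. If the process stops before the leg disappears, we have a degenerate three-legged star with weights at least $2$. Its central weight is the sum of the three values, so it equals $2$, and any two values add up to more than $1$. This contradicts Lemma~\ref{twolegs}. So the leg disappears, and the values of the other two legs add up to an integer.
\end{proof}

\subsection{The cuts of $\Gamma(K,r)$}

From now on $\Gamma=\Gamma(K,r)$ and $\Delta(r,\tau_g)\ge2$. Then $C_{g+1}$ has a vertex strictly between $\tau_g$ and $r$, so $\rho_1,\dots,\rho_g$ are all trivalent in $\Gamma$. We call the largest vertex of $C_{g+1}$ below $r$ the \emph{tip}. Put $\lambda_{g+1}=r$ and, for $1\le i\le g$,
\[
\lambda_i=\frac r{(p_i\cdots p_g)^2},\qquad
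\mu_i=\frac{\rho_i^2}{\lambda_i},\qquad
\varepsilon_i=\lambda_{i+1}-\tau_i=p_i^2(\lambda_i-\rho_i).
\]
By descending induction $\varepsilon_i>0$. Hence $\mu_i<\rho_i<\lambda_i$, and
\begin{equation}\label{e:mu}
p_i^2(\rho_i-\mu_i)=\varepsilon_i\rho_i/\lambda_i<\varepsilon_i.
\end{equation}

\begin{lemma}\label{types}
Let $(u,A)$ be a cut of $\Gamma$ that is not total. Then there is an index $1\le i\le g$, called the \emph{level} of the cut, such that $u\in C_i$ and one of the following holds.
\begin{itemize}
\item[(a)] We have $u\le\rho_i$ and $\Delta(u,\lambda_i)=1$. The set $A$ consists of the vertices of $\Gamma\setminus\{u\}$ that lie above $u$ in $C_i$ or lie in some $C_l$ with $l>i$.
\item[(b)] We have $u\ge\rho_i$ and $\Delta(u,\mu_i)=1$. The set $A$ consists of all vertices of $\Gamma$ except $u$ and those above $u$ in $C_i$.
\end{itemize}
In particular, for every cut the set $A$ contains the tip.
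\end{lemma}

\begin{proof}
Either $A$ is one component of $\Gamma\setminus\{u\}$, or $u$ is trivalent and $A$ consists of two components. Consider the edge from $u$ to $A$ in the first case, and the edge from $u$ to the remaining component in the second. Its torus splits $S^3_r(K)$ into two rational homology solid tori. Let $M$ be the one that corresponds to the side containing $A$.

For any integer weight at $u$, the plumbing on $A\cup\{u\}$ is bounded by a Dehn filling of $M$ along a slope at distance $1$ from the fiber over $u$. If the plumbing is degenerate, the filling has $b_1>0$, so that slope is the rational longitude of $M$.

Suppose that the edge lies in $C_i$. Since $A$ is not a single leg, there are three cases.
\begin{itemize}
\item The edge is below $\rho_i$, and $A$ is on its lower side. Then $M$ is the exterior of $K_{i-1}$ in $S^3$, so $\Delta(u,0)=1$. This is impossible, since $u>1$.
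\item The edge is below $\rho_i$, with $i\le g$, and $A$ is on its upper side. Then $M$ is $r$--surgery on $K\subset N(K_{i-1})$. The winding number is $p_i\cdots p_g$, so the rational longitude is $\lambda_i$. This is (a).
\item The edge is above $\rho_i$, and $A$ is on its lower side. Then $M$ is the exterior of $K_{i-1}$ in $S^3_r(K)$. The linking number of $K_{i-1}$ and $K$ is $q_ip_{i+1}\cdots p_g$, so the rational longitude is $(q_ip_{i+1}\cdots p_g)^2/r=\mu_i$. This is (b).\qedhere
\end{itemize}
\end{proof}

The number of cuts at each level is limited by the following estimate.

\begin{lemma}\label{farey}
Let $\rho=q/p$ and $\lambda$ be distinct rational numbers, and let $\varepsilon=p^2|\lambda-\rho|$. Suppose that there are $\nu\ge1$ rational numbers $u$ such that $\Delta(u,\lambda)=1$ and $\rho$ lies in the closed interval between $u$ and $\lambda$. Then $\nu\le\lceil\varepsilon\rceil$. If $\Delta(\lambda,\rho)\ge2$, then $\nu\le\lceil\varepsilon\rceil-2$.
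\end{lemma}

\begin{proof}
Write $\lambda=a/b$ and $D=\Delta(\lambda,\rho)$, so that $\varepsilon=Dp/b$. The numbers $u$ lie on the same side of $\lambda$, so their denominators are distinct and congruent modulo $b$. Hence one of them is $a'/b'$ with $b'>(\nu-1)b$. We have $(q,p)=D(a',b')+D'(a,b)$ for an integer $D'\ge0$, and $D'\ge1$ if $D\ge2$. Therefore $\varepsilon>D^2(\nu-1)+DD'$. This gives $\varepsilon>\nu-1$ in all cases, and $\varepsilon>4\nu-2\ge\nu+1$ if $D\ge2$.
\end{proof}

\subsection{The final count}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that the conclusion fails. Then $\Delta(\lambda_g,\rho_g)\ge2$, and also $\Delta(\mu_1,\rho_1)\ge2$ if $g=1$. Let $\theta=2$ if $r$ is an integer, and $\theta=1$ otherwise. The hypotheses give $c_g\ge\theta$ and $c_0+I(r)\ge4-\theta$.

Decompose $\Gamma$ by Theorem~\ref{cutting}. By~\eqref{e:I}, the number of thin degenerate pieces is at least
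\[
c_0+\dots+c_g+I(r)-3\ \ge\ c_1+\dots+c_g-\theta+1\ \ge\ 1.
\]
The sets $A_j$ all contain the tip, so they are strictly nested by Lemma~\ref{nested}. The piece with the smallest $A_j$ is $A_j\cup\{u_j\}$, and it has at most one vertex of weight $1$. It has a trivalent vertex unless $u_j=\rho_g$ and the cut is either of type (a), or of type (b) with $g=1$. We have excluded both possibilities, so this piece is not thin. Let $\nu_i$ be the number of cuts $(u_j,A_j)$ of level $i$. There is a piece that is not thin, and at most one cut is total. Hence
\begin{equation}\label{e:lower}
\nu_1+\dots+\nu_g\ \ge\ c_1+\dots+c_g-\theta+1.
\end{equation}

We now bound the left-hand side from above. Let $h$ be the least index with $\nu_h>0$. The set $A$ of a cut of type (b) and level $i$ misses the leaf $\lceil\rho_i\rceil\in C_i$ and contains all other leaves of $\Gamma$. The set of a cut of lower level, or of type (a) and level $i$, contains that leaf and misses another one. Two such sets are not nested. So all our cuts of level greater than $h$ have type (a), and those of level $h$ all have the same type. Put $E_i=\lceil\varepsilon_i\rceil$, so that $E_g=c_g$. Lemmas~\ref{types} and~\ref{farey}, with~\eqref{e:mu}, give $\nu_i\le E_i$ for all $i$.

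At the last level we claim that
\begin{equation}\label{e:last}
\nu_g\le c_g-\theta.
\end{equation}
This is clear if $\nu_g=0$. Otherwise it follows from Lemma~\ref{farey}, unless the cuts of level $g$ have type (b) and $\Delta(\mu_g,\rho_g)=1$. In that case $g\ge2$ and $h=g$, and we obtain a contradiction as follows. If $\theta=1$, then~\eqref{e:lower} gives $\nu_g>c_g=E_g$. If $\theta=2$, write $\mu_g=q_g^2/r=a/b$ in lowest terms. Since $r$ is an integer, $a$ divides $q_g^2$. Together with $q_gb-p_ga=1$, this forces $a=1$ and $q_g\le p_g+1$, whereas $\rho_g>\tau_{g-1}\ge6$. This proves~\eqref{e:last}.

If $h=g$, then~\eqref{e:last} already contradicts~\eqref{e:lower}. So let $h\le i<g$. If $\nu_{i+1}>0$, there is a slope $u\le\rho_{i+1}$ with $\Delta(u,\lambda_{i+1})=1$. No integer lies strictly between $u$ and $\lambda_{i+1}$, so $\lambda_{i+1}\le\lceil\rho_{i+1}\rceil$ and $E_i=c_i$. If $\nu_{i+1}=0$, we use instead
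\[
\varepsilon_i=\rho_{i+1}-\tau_i+\frac{\varepsilon_{i+1}}{p_{i+1}^2}
\ \le\ c_i+\frac{\varepsilon_{i+1}-p_{i+1}}{p_{i+1}^2}
\ \le\ c_i+\max\{0,E_{i+1}-2\}.
\]
In both cases
\[
E_i+\nu_{i+1}\le c_i+\max\{\nu_{i+1},E_{i+1}-2\}.
\]
The maximum is at most $E_{i+1}$, and for $i=g-1$ it is at most $c_g-\theta$ by~\eqref{e:last}. Adding these inequalities for $h\le i<g$ and using $\nu_h\le E_h$, we obtain
\[
\nu_h+\dots+\nu_g\ \le\ c_h+\dots+c_g-\theta.
\]
This contradicts~\eqref{e:lower}.
\end{proof}

\end{document}
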